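\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Optimal 3-D Halfspace Range Reporting and Shallow Cuttings in the I/O-Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $N$ points in 3-D can be stored in $O(N/B)$ blocks of size $B$ so that the $K$ points inside a query halfspace are reported in $O(\log_B N+K/B)$ I/Os in the worst case. These optimal bounds have been known in 2-D since 1998. In 3-D, the best previous structure with this query cost, by Afshani and Chan (SODA'09), uses $O((N/B)\log^* N)$ blocks. Optimal bounds follow for circular range reporting and $k$-nearest-neighbor queries in the plane.

The structure is built deterministically in $O(\frac NB\log_{M/B}\frac NB)$ I/Os, where $M$ is the memory size. To achieve this, we construct shallow cuttings for 3-D halfspace ranges within the same bound, which solves a problem posed by Nekrich and Rahul (SoCG'26). The construction also gives deterministic algorithms with this cost for 3-D convex hulls and planar Voronoi diagrams. To our knowledge, all earlier algorithms meeting this bound are randomized.
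\end{abstract}

\section{Introduction}

Halfspace range reporting in 3-D is a basic problem in computational geometry and spatial databases, and shallow cuttings are the main tool for solving it. Two obstacles have limited this tool in external memory. No I/O-optimal construction was known, and the data structures with optimal query cost needed superlinear space. This paper removes both obstacles.

\medskip\noindent\textbf{Shallow cuttings for 3-D halfspace ranges.}
Under duality the input is a set $H$ of $N$ planes and a query is a point $q$. Let $H(q)$ be the set of planes passing below or through $q$, and call $|H(q)|$ the \emph{depth} of $q$. A \emph{cell} consists of all points on or below a non-vertical triangle. Its \emph{base} is its vertical projection, and its \emph{conflict list} is the set of planes that meet it. A \emph{$k$-level shallow cutting}~\cite{m92b,c00} is a collection of cells whose bases tile the query domain, such that:
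\begin{enumerate}
\item there are $O(1+N/k)$ cells;
\item every conflict list has $O(k)$ planes;
\item a point of depth at most $k$ lies in every cell whose base contains its projection.
\end{enumerate}

\medskip\noindent\textbf{I/O-model of computation.}
We use the model of Aggarwal and Vitter~\cite{av88}. One I/O moves a block of $B\ge2$ words between the disk and a memory of $M$ words, and only I/Os are counted. Sorting takes $O(\sort(N))$ I/Os, where $\sort(N)=\frac NB\log_{M/B}\frac NB$. We assume $M\ge c_0B$ for a large absolute constant $c_0$; no tall-cache assumption is needed. A word holds a pointer or a real number, arithmetic is exact, and bit complexity is not considered. The input is in general position, while queries are arbitrary.

\medskip\noindent\textbf{3-D halfspace range searching.}
The target for a reporting problem is to match a B-tree on one-dimensional data: $O(N/B)$ blocks and $O(\log_BN+K/B)$ query I/Os. The following results are known.
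\begin{enumerate}
\item At PODS'98, Agarwal, Arge, Erickson, Franciosa and Vitter~\cite{aaefv00} met the target for halfplanes in 2-D. In 3-D they obtained the optimal expected query cost with $O(\frac NB\log\frac NB)$ blocks.
\item At SODA'09, Afshani and Chan~\cite{ac09} gave a linear-space structure with optimal query time in internal memory, improving on the $O(N\log\log N)$ space of~\cite{c00,r99}. Their external version has optimal query cost and occupies $O(\frac NB\log^*N)$ blocks.
\item At SODA'11, Afshani and Zeh~\cite{az11} proved that a \emph{cache-oblivious} structure with optimal query cost needs $\Omega(N\log^\varepsilon N)$ words. A structure that meets the target must therefore use the value of $B$.
\end{enumerate}

\medskip\noindent\textbf{Lack of fast construction algorithms.}
Afshani, Hamilton and Zeh~\cite{ahz10} identified the construction of shallow cuttings as the bottleneck in building such structures. At SoCG'26, Nekrich and Rahul~\cite{nr26} constructed shallow cuttings for 3-D \emph{dominance} ranges in $O(\sort(N))$ I/Os, and left halfspace ranges as an open problem.

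\medskip\noindent\textbf{Lack of deterministic algorithms for 3-D convex hulls.}
At FOCS'93, Goodrich, Tsay, Vengroff and Vitter~\cite{gtvv93} computed 3-D convex hulls in $O(\sort(N))$ I/Os using random sampling. The later algorithms with this cost~\cite{cfmmr98,kr02,cc10} are randomized as well. We know of no earlier deterministic algorithm that meets the sorting bound, even for planar Voronoi diagrams.

\subsection{Our results}

All our algorithms are deterministic and all bounds hold in the worst case. The first two theorems are the main results.

\begin{theorem}\label{thm:cut}
For any $k\ge1$, a $k$-level shallow cutting of $N$ planes in 3-D, with all its conflict lists, can be constructed in $O(\sort(N))$ I/Os.
\end{theorem}

\begin{theorem}\label{thm:rep}
\textbf{(Application-1)} For a set $P$ of $N$ points in 3-D there is a data structure of $O(N/B)$ blocks, constructible in $O(\sort(N))$ I/Os, that reports
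\begin{itemize}
\item the $K$ points in a query halfspace in $O(\log_BN+K/B)$ I/Os;
\item the $k$ points on which a query linear function is smallest, in arbitrary order, in $O(\log_BN+k/B)$ I/Os, where $k$ is part of the query.
\end{itemize}
The same bounds hold for circular range reporting and $k$-nearest-neighbor queries in the plane.
\end{theorem}

The space bound in Theorem~\ref{thm:rep} is new even if construction cost is ignored. Storing the conflict lists of one cutting already takes linear space, so a structure cannot store them for more than a constant number of levels. We instead use a cutting to \emph{partition} the input, and then discard its conflict lists. Only a polynomially small fraction of the planes is replicated at each step.

\begin{theorem}\label{thm:hull}
\textbf{(Application-2)} The convex hull of $N$ points in 3-D, and the Delaunay triangulation and Voronoi diagram of $N$ points in the plane, can be computed in $O(\sort(N))$ I/Os.
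\end{theorem}

\begin{theorem}\label{thm:off}
\textbf{(Application-3)} Given a set $P$ of $N$ points and a set $Q$ of halfspaces in 3-D, all $K$ pairs $(p,q)\in P\times Q$ with $p\in q$ can be reported in $O\bigl(\frac{N+|Q|}B\log_{M/B}\frac NB+\frac KB\bigr)$ I/Os.
\end{theorem}

Theorem~\ref{thm:off} extends to halfspaces the bound proved in~\cite{nr26} for dominance ranges.

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:prior} describes the earlier techniques on which we build. Theorem~\ref{thm:cut} is proved in Section~\ref{sec:algo}, and the three applications in Sections~\ref{sec:rep}--\ref{sec:off}. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Conventions.}
Let $n=N/B$ and $m=M/B$, and assume $N\ge B$. We read $\log_bx$ as $\max\{1,\log_bx\}$, with default base $2$, and put $\sort(x)=1$ for $x<B$. An internal-memory algorithm with running time $T$ can be run on the disk in $O(T)$ I/Os. We call this running it \emph{naively}.

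\medskip\noindent\textbf{Duality.}
Write a halfspace as $\{p:\lambda\cdot p\le z\}$. We treat the eight sign patterns of $\lambda$ separately. After reflecting coordinates and scaling, $\lambda$ lies in the triangle
\[
D=\{\lambda\in\mathbb R^3:\lambda\ge0,\ \lambda_1+\lambda_2+\lambda_3=1\},
\]
which is our query domain. A point $p$ becomes the plane $z=\lambda\cdot p$ over $D$, and the halfspace becomes the point $q=(\lambda,z)$. The answer to the query is $H(q)$. General position means that any three planes meet in exactly one point and no four have a common point.

Fix $z_0$ above all planes over $D$, and let $\Omega=D\times(-\infty,z_0]$. Lowering a higher query to height $z_0$ does not change its answer, so we consider only points and cells in $\Omega$. For $k\ge N$, the single cell $\Omega$ is a $k$-level shallow cutting.

The bounded domain loses nothing. For planes over the entire $xy$-plane, dividing $(|x|,|y|,1,z)$ by $|x|+|y|+1$ is a projective map on each quadrant, and it preserves vertical lines and their order. Four cuttings over $D$ therefore pull back to a cutting over the whole plane, with some unbounded bases.

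\medskip\noindent\textbf{Terrains.}
For a finite set $V\subset\Omega$, let $\dn V$ be the set of points on or below the convex hull of $V$. The highest point of $\dn V$ on a vertical line is a convex combination of at most three points of $V$. Hence
\begin{equation}\label{eq:three}
q\in\dn V\quad\Longrightarrow\quad H(q)\subseteq H(v_1)\cup H(v_2)\cup H(v_3)\ \text{ for some }v_1,v_2,v_3\in V.
\end{equation}
A \emph{terrain} is a polyhedron $Z=\dn V$ that projects onto $D$, with its upper boundary triangulated without extra vertices. We write $|Z|$ for the number of triangles. By Euler's formula, $|Z|$ and the numbers of vertices and facets are within constant factors of one another.

A \emph{$k$-terrain} is a terrain that has $O(1+N/k)$ triangles, contains all points of depth at most $k$, and has only vertices of depth $O(k)$. By~\eqref{eq:three}, the cells under its triangles form a $k$-level shallow cutting. This convex form of shallow cuttings is due to Chan~\cite{c05}.

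\medskip\noindent\textbf{Known tools.}
Besides the classical $O(f\log f)$-time algorithms for convex hulls and halfspace intersections of size $f$ in 3-D, we need four results.

\begin{lemma}[Chan and Tsakalidis~\cite{ct16}]\label{lem:ct}
There is a constant $a$ with the following property. Given a set $A$ of planes and $\kappa\ge1$, one can compute a terrain with at most $a(1+|A|/\kappa)$ facets that contains every $q\in\Omega$ with $|A(q)|\le\kappa$ and no $q$ with $|A(q)|>a\kappa$. The algorithm is deterministic and takes $O(1+|A|\log(|A|/\kappa))$ time and linear space.
\end{lemma}

To get this form from their cutting, clip its cells to $\Omega$, apply $\dn$ to the resulting vertices, and use~\eqref{eq:three}.

\begin{lemma}[Matou\v sek~\cite{m92a}]\label{lem:part}
Let $\sigma$ be an integer with $\sqrt s\le\sigma<s$, and let $r=s/\sigma$. Any $s$ points in 3-D can be partitioned deterministically, in $O(s\log r)$ time, into classes with sizes in $[\sigma,2\sigma)$ such that every halfspace splits $O(r^{2/3})$ classes. A class is split if it has points both inside and outside the halfspace.
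\end{lemma}

\begin{lemma}[Lipton and Tarjan~\cite{lt80}]\label{lem:lt}
Given a planar graph with $f$ vertices and $\tau\ge1$, one can find in $O(f\log f)$ time a set of $O(f/\sqrt\tau)$ vertices whose removal leaves components with at most $\tau$ vertices each.
\end{lemma}

\begin{lemma}[Point location~\cite{adt03,avv07}]\label{lem:pl}
For a planar subdivision with $f$ edges, a structure of $O(f)$ blocks that locates a point in $O(\log_Bf)$ I/Os can be built in $O(f\log f)$ I/Os. A batch of $f'$ points can be located in $O(\sort(f+f'))$ I/Os.
\end{lemma}

A \emph{locator} for a cutting or a terrain is a structure that, given $\lambda\in D$, returns a cell whose base contains $\lambda$.

\section{Overview of previous techniques}\label{sec:prior}

\subsection{Chan and Tsakalidis's construction}
The algorithm of~\cite{ct16} lowers the level by a constant factor in each round. Refining every cell separately would lose a constant factor in size per round. To prevent this, it uses planar separators to form regions of constant size, and optimizes each region by exhaustive search.

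We keep the hierarchy and the use of separators. To reach the sorting bound, however, a round must lower the level by a factor $m^{\Omega(1)}$ in $O(n)$ I/Os. We achieve this by merging conflict lists into sets of total size at most $2N$, and computing a new cutting from a sparse sample of each set.

\subsection{Nekrich and Rahul's construction}
The algorithm of~\cite{nr26} sweeps a plane while maintaining a staircase, which is specific to dominance ranges. We borrow two of its observations. At levels comparable to the memory size there are so few cells that they need not be handled I/O-efficiently. Lower levels can be obtained in memory, one conflict list at a time.

\subsection{Other techniques}
Aggarwal, Hansen and Leighton~\cite{ahl90} applied planar separators to Voronoi diagrams to save space in range reporting. Separators have also been used for parallel convex hulls~\cite{dddfk97} and for approximating levels~\cite{hks16}. Setting aside planes that occur in many conflict lists is an idea from~\cite{c10,ac09}. Searching through cuttings of doubling levels comes from~\cite{aaefv00,c00}, and charging search cost to the output is Chazelle's filtering search~\cite{c86}.

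\section{Our algorithm for constructing $k$-level shallow cuttings}\label{sec:algo}

Let $\rho$ be the largest power of two with $\rho^{11}\le m$, and put
\[
M_0=B\rho^{10},\qquad w=B\rho .
\]
The constants hidden below do not depend on $\rho$. By choosing $c_0$ large, we may therefore assume that $\rho$ exceeds any constant we need. In particular, $O(M_0)$ words fit in memory. Since $\log\rho=\Theta(\log m)$,
\begin{equation}\label{eq:cheap}
\frac N{M_0}\log n=\frac{n\log n}{\rho^{10}}=O(\sort(N)).
\end{equation}
The algorithm has five pieces.

\subsection{1st piece: Dividing a terrain with little overlap}

The next lemma underlies both the construction and the linear-space structure.

\begin{lemma}\label{lem:div}
Let $Z$ be a terrain with $f$ triangles whose vertices have depth at most $d$, and let $\tau\ge1$ be an integer. In $O(f\log f)$ time the triangles can be divided into $O(1+f/\tau)$ groups of at most $\tau$ triangles, with the following property. Let $V_j$ be the vertex set of group $j$, let $X_j=\bigcup_{v\in V_j}H(v)$, and let $S$ be the set of planes that belong to at least two of the sets $X_j$. Then, for an absolute constant $b$,
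\[
\sum_j|X_j\cap S|\le b\,fd/\sqrt\tau .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lt} to the dual graph of the triangulation, which is planar with degree at most three. Make a group of each component and of each removed triangle. While two groups have at most $\tau/2$ triangles each, merge them. This leaves $O(1+f/\tau)$ groups. Call an edge a \emph{border edge} if its two triangles are in different groups. There are $O(f/\sqrt\tau)$ border edges.

We claim that every $h\in X_j\cap S$ lies in $H(v)$ for an endpoint $v$ of a border edge of group $j$. The upper boundary of $Z$ is the graph of a concave function $\varphi$ on $D$, so
\[
R=\{\lambda\in D:h(\lambda)\le\varphi(\lambda)\}
\]
is convex. Project the triangulation to $D$. Let $D_j$ be the union of the closed triangles of group $j$, and $D'$ the union of all other triangles. These closed sets cover $D$, and $R$ meets both because $h\in X_j\cap S$. As $R$ is connected, it contains a point $\lambda\in D_j\cap D'$.

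The point $\lambda$ lies on a border edge of group $j$. This is immediate if $\lambda$ is not a vertex; if it is a vertex, walk through the triangles around it. The function $\varphi-h$ is affine on that edge and nonnegative at $\lambda$, so it is nonnegative at an endpoint. This proves the claim.

A border edge has two endpoints and belongs to two groups, so it accounts for at most $4d$ in the sum.
\end{proof}

\subsection{2nd piece: Sparse samples in one scan}

\begin{lemma}\label{lem:sample}
Given a list $X$ of planes, one can compute in $O(1+|X|/B)$ I/Os a subset $A$ with $|A|\le|X|/w$ such that, for every $q$,
\[
\bigl|\,w|A(q)|-|X(q)|\,\bigr|\le O\bigl(|X|/\rho^{4/3}\bigr)+M_0/\rho .
\]
\end{lemma}

\begin{proof}
Let $r=\rho^4$ and $s=wr^2=M_0/\rho$. Read $X$ in chunks of $s$ planes. Ignore a final incomplete chunk, which causes an error below $s$. Apply Lemma~\ref{lem:part} with $\sigma=wr$ to the points dual to each chunk. This needs $O(s\log r)=O(M_0)$ words, so it is done in memory. From each class $C$, put any $\lfloor|C|/w\rfloor$ members in $A$.

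Fix $q$. A class that is not split contributes an error below $w$, and a split class contributes an error below $2wr$. A chunk has at most $r$ classes, so its error is at most
\[
rw+O(r^{2/3})\cdot2wr=O(s/r^{1/3})=O(s/\rho^{4/3}).
\]
Summing over the chunks proves the lemma.
\end{proof}

The sample is smaller than $X$ by a factor $B\rho$. We can therefore afford to run Lemma~\ref{lem:ct} on it naively.

\subsection{3rd piece: One round of refinement}

Let $c=2a+1$, and let $c'$ be an absolute constant fixed in Lemma~\ref{lem:correct}. Call a $k$-terrain $Z$ \emph{standard} if its vertices have depth at most $ck$ and $|Z|\le\max\{1,c'N/k\}$.

A round starts from a standard $k$-terrain $Z$ and the lists $H(v)$ of its vertices, each sorted by the index of the planes in the input. Put $k'=k/\rho$ and $f=|Z|$, and suppose that $M_0\le k'<N$. Since $\rho\ge c'$, we have $f\le N/k'$. The round has four steps.

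\begin{enumerate}
\item Apply Lemma~\ref{lem:div} with the constant $\tau=\lceil(bcc')^2\rceil$. Form each $X_j$ by merging $O(1)$ sorted lists.
\item Compute a sample $A_j$ of each $X_j$ by Lemma~\ref{lem:sample}.
\item For each $\ell\in\{k/2,k/4,\dots,k'\}$, do the following naively. For each $j$, apply Lemma~\ref{lem:ct} to $A_j$ with $\kappa=2\ell/w$ to get a terrain $Y_j$, and compute
\[
W_j=Y_j\cap\dn V_j .
\]
Let $V'$ be the set of vertices of all the $W_j$, and compute $Z_\ell=\dn V'$.
\item For $\ell=k'$ only, compute the list $X_j(v)$ for each vertex $v$ of each $W_j$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
Each $Z_\ell$ is an $\ell$-terrain, and $Z_{k'}$ is standard. Step~4 produces $H(v)$ for every vertex $v$ of $Z_{k'}$.
\end{lemma}

\begin{proof}
If $f=1$, then $S$ is empty. Otherwise $f\cdot ck\le cc'N$, and the choice of $\tau$ gives $\sum_j|X_j\cap S|\le N$. A plane outside $S$ is in at most one $X_j$. Thus
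\begin{equation}\label{eq:2N}
\sum_j|X_j|\le2N,\qquad |X_j|\le3\tau ck=O(\rho k').
\end{equation}
The error of each sample is $O(k'/\rho^{1/3})+M_0/\rho$, which is at most $k'\le\ell$ for large $\rho$.

\emph{Coverage.} Let $q$ have depth at most $\ell$. Then $q\in Z$, so $q\in\dn V_j$ for some $j$. Also $w|A_j(q)|\le|X_j(q)|+\ell\le2\ell$, so $q\in Y_j$. Hence $q\in W_j$. The polyhedron $W_j$ is convex, closed downwards and contained in $\Omega$, so it is obtained by applying $\dn$ to its vertices. Therefore $q\in Z_\ell$. Sufficiently low points have depth zero, so $Z_\ell$ projects onto $D$.

\emph{Depth.} Let $v$ be a vertex of $W_j$. Since $v\in\dn V_j$, \eqref{eq:three} gives $H(v)=X_j(v)$, which proves the claim about Step~4. Since $v\in Y_j$,
\[
|H(v)|\le w|A_j(v)|+\ell\le wa\kappa+\ell=c\ell .
\]

\emph{Size.} If group $j$ has $f_j$ triangles, then $\dn V_j$ has $O(f_j)$ facets. The number of facets of an intersection of convex polyhedra is at most the sum of their numbers of facets. So $W_j$ has at most $a(1+|X_j|/(2\ell))+O(f_j)$ facets. By Euler's formula and the first bound in~\eqref{eq:2N},
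\[
|Z_\ell|\le a'(N/\ell+f),
\]
where $a'$ depends only on $a$, and not on $c'$ or $\tau$. Set $c'=2a'$. Then $|Z_\ell|=O(1+N/\ell)$ for every $\ell$, and $f\le N/k'$ gives $|Z_{k'}|\le c'N/k'$.
\end{proof}

\begin{lemma}\label{lem:round}
A round takes $O\bigl(n+\frac N{k'}\log n\bigr)$ I/Os.
\end{lemma}

\begin{proof}
The input lists have total length $O(N)$, and $f\le N/k'\le n/\rho^{10}$. Step~1 takes $O(f\log f+n)$ I/Os. Step~2 takes $O(n)$ I/Os by~\eqref{eq:2N}.

In Step~3 we have $|A_j|/\kappa\le|X_j|/(2\ell)=O(\rho)$. Over all $j$ and all $\log\rho$ values of $\ell$, the calls to Lemma~\ref{lem:ct} take time
\[
O\bigl(f\log\rho+(N/w)\log^2\rho\bigr)=O(n).
\]
The intersections and hulls take $O((1+N/\ell)\log(N/\ell))$ time for each $\ell$, which sums to $O(n+\frac N{k'}\log n)$.

In Step~4, $W_j$ has $O(\rho)$ vertices. Keep them in memory with one output block each, and scan $X_j$ once. The lists come out sorted. Over all $j$ there are $O(N/k')$ lists, each of length $O(k')$, so this step takes $O(n)$ I/Os.
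\end{proof}

\subsection{4th piece: The hierarchy}

\begin{lemma}\label{lem:large}
For $k\ge M_0$, a $k$-terrain and the conflict lists of its cells can be constructed in $O(\sort(N))$ I/Os. The same computation gives an $\ell$-terrain, without lists, for every $\ell=2^ik<N$ with $i\ge0$.
\end{lemma}

\begin{proof}
Let $i_0\ge0$ be least with $k\rho^{i_0}\ge N$. Then $\Omega$ is a standard $k\rho^{i_0}$-terrain, and each of its vertices has list $H$. Perform $i_0=O(\log_mn)$ rounds. The first terms in Lemma~\ref{lem:round} sum to $O(\sort(N))$. The second terms form a geometric series with sum $O(\frac Nk\log n)$, which is $O(\sort(N))$ by~\eqref{eq:cheap}. Finally, merge the three vertex lists of each triangle, in $O(n)$ I/Os in total.
\end{proof}

\subsection{Final piece: Small values of $k$ and locators}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
It remains to treat $k<M_0$. Construct an $M_0$-terrain by Lemma~\ref{lem:large}. For each of its cells $\Delta$, load the conflict list $H_\Delta$ into memory. Apply Lemma~\ref{lem:ct} to $H_\Delta$ with $\kappa=k$, intersect the result with $\Delta$, and triangulate the upper boundary. Output the cells under these triangles, with their conflict lists.

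There are $O(1+|H_\Delta|/k)$ new cells, and their bases tile the base of $\Delta$. Every $q\in\Delta$ has $H(q)=H_\Delta(q)$, so each new list has $O(k)$ planes. A point of depth at most $k$ over the base of $\Delta$ lies both in $\Delta$ and in the terrain computed for $H_\Delta$. Thus all three properties hold. The input and output for $\Delta$ have size $O(M_0)$, and this last step takes $O(n)$ I/Os overall.
\end{proof}

\begin{lemma}\label{lem:loc}
For $k\ge B$, the cutting of Theorem~\ref{thm:cut} can be given a locator within the same I/O bound. The locator has $O(1+N/k)$ blocks and query cost $O(\log_Bn)$. Moreover, the cells and locators for all levels $k=B,2B,4B,\dots$ up to $2N$, without conflict lists, occupy $O(n)$ blocks and can be built in $O(\sort(N))$ I/Os in total.
\end{lemma}

\begin{proof}
For $k\ge M_0$, use Lemma~\ref{lem:pl} and~\eqref{eq:cheap}. For $k<M_0$, use two stages. The first is the locator of the $M_0$-terrain. The second locates a point among the new cells inside $\Delta$. It has $O(M_0/k)=O(M_0/B)$ blocks, so it is built in memory.

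For the last statement, Lemma~\ref{lem:large} with $k=M_0$ supplies the levels from $M_0$ upwards, and levels at least $N$ use $\Omega$. All lower levels are produced while $H_\Delta$ is in memory, so each list is read once. The sizes and the costs of building and writing the locators form geometric series.
\end{proof}

\section{Application-1: 3-D halfspace range reporting in linear space}\label{sec:rep}

We now prove Theorem~\ref{thm:rep}. Throughout, $q$ is the query point and $K=|H(q)|$.

\subsection{Two building blocks}

The first block splits a set of planes into disjoint parts and a small exceptional set. Either a query needs only one part, or its output pays for visiting all the parts.

\begin{lemma}\label{lem:split}
Let $X$ be a set of $\nu B$ planes, with $\nu\ge1$. In $O(\sort(|X|))$ I/Os one can compute a partition $X=S\cup X^1\cup\dots\cup X^g$ and a terrain $Z$ with $O(\nu^{1/2})$ triangles, each labelled by an index in $\{1,\dots,g\}$, such that:
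\begin{enumerate}
\item[(a)] $|S|=O(B\nu^{7/8})$, $g=O(\nu^{1/4})$, and $|X^j|=O(B\nu^{3/4})$ for all $j$;
\item[(b)] if $q$ is on or below a triangle labelled $j$, then $X(q)\subseteq S\cup X^j$;
\item[(c)] if $q\in\Omega\setminus Z$, then $|X(q)|>B\nu^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct a $k$-level shallow cutting of $X$ with $k=\lceil B\nu^{1/2}\rceil$. It has $O(\nu^{1/2})$ cells. Applying $\dn$ to their corners gives a $k$-terrain $Z$, which satisfies~(c). The list of a vertex of $Z$ is extracted from the list of a cell having that corner.

Apply Lemma~\ref{lem:div} to $Z$ and $X$ with $\tau=\lceil\nu^{1/4}\rceil$. Label each triangle by its group, take $S$ as in that lemma, and let $X^j=X_j\setminus S$. These sets are disjoint, and~(b) follows from~\eqref{eq:three}. There are $O(\nu^{1/4})$ groups, and
\[
|X^j|=O(\tau k)=O(B\nu^{3/4}),\qquad |S|=O\bigl(\nu^{1/2}k/\sqrt\tau\bigr)=O(B\nu^{7/8}).
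\]
Divide the planes that lie in no $X_j$ arbitrarily into $O(\nu^{1/4})$ further parts of size $O(B\nu^{3/4})$. These parts label no triangle.

The terrain and the groups are computed naively in $O(\nu^{1/2}\log\nu)$ I/Os. The partition is obtained by sorting and scanning $X$ and the $O(|X|)$ pairs $(h,j)$ that come from the vertex lists.
\end{proof}

The second block is a doubling search in which each level may use a different subset.

\begin{lemma}\label{lem:double}
Let $X$ be a set of planes, let $\nu=\max\{1,|X|/B\}$, and let $L=\lceil\log_B\nu\rceil$. Let $t$ range over $L,2L,4L,\dots$, up to the first value that is at least $\nu$. Suppose that for each $t$ we store a $tB$-level shallow cutting of a subset $U_t\subseteq X$, with conflict lists and locator. Then, given $q$, we can find a value $t=O(L+|X(q)|/B)$ and report $U_t(q)$, using $O(t)$ I/Os.
\end{lemma}

\begin{proof}
Try the values of $t$ in increasing order until the cell returned by the locator contains $q$, and scan the list of that cell. The last value always succeeds, by property~3 of shallow cuttings. Stopping at $t=2^iL$ costs $O((i+1)L+t)=O(t)$ I/Os. If $i>0$, the preceding failure shows that $|X(q)|\ge|U_{t/2}(q)|>tB/2$.
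\end{proof}

Taking $U_t=X$ for all $t$ gives the \emph{basic structure} for $X$. It reports $X(q)$ in $O(\log_B\nu+|X(q)|/B)$ I/Os, occupies $O(\nu\log\nu)$ blocks, and is built in $O(\sort(|X|)\log\nu)$ I/Os. We will use it only on exceptional sets.

\subsection{Data structure}

The structure has three components.

\medskip\noindent\textbf{The tree.}
Each node $v$ represents a set $H_v$, and we write $n_v=|H_v|/B$. The root represents $H$. If $n_v\le n_0$, for a large constant $n_0$, then $v$ is a leaf and stores $H_v$.

Otherwise, apply Lemma~\ref{lem:split} to $H_v$. This gives a terrain $Z_v$, an exceptional set $S_v$, and parts, which become the sets of the children. The node stores $Z_v$ with its labels and a locator, pointers to the children, and the basic structure for $S_v$. It stores neither $H_v$ nor the conflict lists of $Z_v$.

Every plane belongs to exactly one set $S_v$ or leaf. We choose $n_0$ so that each child $u$ of $v$ satisfies
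\begin{equation}\label{eq:shrink}
n_u\le\min\{n_v^{4/5},\,n_v/2\}.
\end{equation}

\medskip\noindent\textbf{Combined exceptional sets.}
A root-to-leaf path can have $\Theta(\log\log n)$ nodes. When $B$ is large, even one I/O per node is too much. The other two components remove this cost. For each $t$ in Lemma~\ref{lem:double}, applied with $X=H$, define
\[
U_t=\bigcup\{S_v: v\text{ internal},\ n_v>t\}.
\]
Store a $tB$-level shallow cutting of $U_t$, with conflict lists and locator.

\medskip\noindent\textbf{Packed subtrees.}
Consider each topmost internal node $u$ with $n_u\le B$. Store consecutively a second copy of the terrains, labels, sizes and pointers of all internal nodes in the subtree of $u$. This copy contains no conflict lists.

\subsection{Query algorithm}

\begin{enumerate}
\item Apply Lemma~\ref{lem:double} to the sets $U_t$. This fixes a value $t$ and reports $U_t(q)$.
\item Traverse the tree from the root. At a leaf, scan its planes and report those in $H(q)$. At an internal node $v$:
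\begin{enumerate}
\item If $n_v\le t$, report $S_v(q)$ using its basic structure.
\item Find a triangle of $Z_v$ on the vertical line through $q$. If $q$ is on or below it, visit only the child named by its label. Otherwise call $v$ \emph{deep}, and visit all its children.
\end{enumerate}
\end{enumerate}

By Lemma~\ref{lem:split}(b), a child that is skipped has no plane of $H(q)$. So the node or leaf holding any plane of $H(q)$ is visited. A plane of $S_v(q)$ is reported in Step~1 if $n_v>t$, and in Step~2 otherwise. Hence every plane of $H(q)$ is reported exactly once.

\subsection{Analysis}

One summation bounds both the space and the query cost.

\begin{lemma}\label{lem:sum}
For every fixed $\alpha>0$, every $G\subseteq H$ and every $t\ge1$,
\[
\sum_{v\text{ internal},\ n_v>t}\frac{|G\cap H_v|}{n_v^\alpha}=O\!\left(\frac{|G|}{t^\alpha}\right).
\]
In particular, the sum of $n_v^{1-\alpha}$ over these nodes is $O(n/t^\alpha)$.
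\end{lemma}

\begin{proof}
The nodes whose sets contain a given plane form a path, along which $n_v$ at least halves at each step. That plane therefore contributes a geometric series with sum $O(t^{-\alpha})$. For the second statement take $G=H$.
\end{proof}

\begin{lemma}\label{lem:space}
The data structure occupies $O(n)$ blocks, and each packed subtree occupies $O(1)$ blocks.
\end{lemma}

\begin{proof}
An internal node $v$, together with its leaf children, uses
\[
O\bigl(n_v^{1/4}+n_v^{1/2}+n_v^{7/8}\log n_v\bigr)=O\bigl(n_v^{15/16}\bigr)
\]
blocks. By Lemma~\ref{lem:sum}, the tree has $O(n)$ nodes and occupies $O(n)$ blocks.

The same lemma gives $|U_t|=O(N/t^{1/8})$. The cutting of $U_t$ has level at least $B$, so with its lists and locator it occupies $O(1+n/t^{1/8})$ blocks. As $t$ doubles and takes $O(\log n)$ values, these bounds sum to $O(n)$.

The packed subtree at $u$ has $O(\sum_vn_v^{1/2})$ words, where $v$ ranges over its internal nodes. Lemma~\ref{lem:sum} with $G=H_u$ bounds this by $O(n_u)=O(B)$. There are $O(n)$ such subtrees.
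\end{proof}

\begin{lemma}\label{lem:query}
A query takes $O(\log_Bn+K/B)$ I/Os.
\end{lemma}

\begin{proof}
Step~1 takes $O(t)$ I/Os, where $t=O(\log_Bn+K/B)$. In Step~2, the output terms $O(|S_v(q)|/B)$ sum to $O(K/B)$, because the sets $S_v$ are disjoint. Call the remaining cost \emph{overhead}. It is $O(\log_Bn_v)$ at an internal node and $O(1)$ at a leaf.

Split the visited nodes into downward paths. A path starts at the root or at a child of a deep node, and ends at the first deep node or leaf that it meets.

\emph{The path from the root.} Locating $q$ at its nodes with $n_v>B$ costs $O(\log_Bn)$ in total, since $\log n_v$ decreases geometrically by~\eqref{eq:shrink}. Its remaining internal nodes lie in one packed subtree, which is read in $O(1)$ I/Os and searched in memory. Basic structures are queried only at nodes with $n_v\le t$. By~\eqref{eq:shrink}, their total overhead is $O(\log t)=O(t)$.

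\emph{The other paths.} By~\eqref{eq:shrink}, a path that starts at a child of a deep node $v$ has overhead $O(\log n_v)$. There are $O(n_v^{1/4})$ such paths for $v$. Lemma~\ref{lem:split}(c) gives $|H_v(q)|>Bn_v^{1/2}$, so their total overhead is
\[
O\bigl(n_v^{1/4}\log n_v\bigr)=O\bigl(n_v^{3/8}\bigr)=O\!\left(\frac{|H_v(q)|}{B\,n_v^{1/8}}\right).
\]
By Lemma~\ref{lem:sum} with $G=H(q)$, the sum over all deep nodes is $O(K/B)$.
\end{proof}

\begin{lemma}\label{lem:build}
The data structure can be constructed in $O(\sort(N))$ I/Os.
\end{lemma}

\begin{proof}
Consider a node with $|H_v|>M_0$. Its partition and locator cost $O(\sort(|H_v|))$ I/Os. The basic structure for $S_v$ costs $O(n_v^{7/8}\log_mn_v\cdot\log n_v)$ I/Os, which is within the same bound. Since $n_v>\rho^{10}=m^{\Omega(1)}$, the cost is $O\bigl(\frac{\log n_v}{B\log m}\bigr)$ per plane of $H_v$. By~\eqref{eq:shrink}, the charges to one plane form a geometric series. All these nodes therefore cost $O(\sort(N))$.

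At a topmost node $u$ with $|H_u|\le M_0$, load $H_u$ and build the whole subtree in memory. Use Lemma~\ref{lem:ct} for the cuttings and direct tests for the conflict lists. The working space is $O(M_0)$ words, and the result has $O(1+n_u)$ blocks by Lemma~\ref{lem:space}. These subtrees cost $O(n)$ I/Os in total.

To form the sets $U_t$, tag the planes of each $S_v$ with $n_v$ and sort them by tag. Each $U_t$ is a suffix of the sorted list. Their cuttings cost $\sum_tO((1+n/t^{1/8})\log_mn)=O(\sort(N))$ I/Os. The packed subtrees contain $O(n)$ words altogether and are copied naively.
\end{proof}

Lemmas~\ref{lem:space}--\ref{lem:build} prove Theorem~\ref{thm:rep} for halfspace queries.

\subsection{Top-$k$ and nearest-neighbor queries}

Store also the cells and locators for all levels $2^iB\le2N$, without conflict lists, as in Lemma~\ref{lem:loc}. Given $\lambda\in D$ and $k\le N$, we must find the $k$ lowest planes over $\lambda$.

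Let $\ell$ be the least stored level with $\ell\ge k$. Locate $\lambda$ in the $\ell$-level cutting, and let $q$ be the highest point of that cell over $\lambda$. Its depth is $O(\ell)=O(k+B)$. Its depth is also at least $k$. Indeed, if $q$ has height $z_0$, then $H(q)=H$. Otherwise a point slightly above $q$ has the same depth and lies outside the cell, so that depth exceeds $\ell$.

Report $H(q)$ and select its $k$ lowest planes by linear-I/O selection. The total cost is $O(\log_BN+k/B)$.

Finally, the lifting $(x,y)\mapsto(x,y,x^2+y^2)$ turns disks into halfspaces. It also turns the squared distance from a query point into a linear function plus a constant. This completes the proof of Theorem~\ref{thm:rep}.

\section{Application-2: 3-D convex hulls and Voronoi diagrams}\label{sec:hull}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Fix one of the eight sign patterns. A facet of the hull whose inner normal has this pattern corresponds to a point $q\in\Omega$ that lies on three planes and strictly above none. Such a point has depth three, so it lies in a cell of an $M_0$-level shallow cutting.

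Construct this cutting by Theorem~\ref{thm:cut}. For each cell $\Delta$, load $H_\Delta$ and compute in memory the vertices of its lower envelope that lie in $\Delta$. Since $H(q)=H_\Delta(q)$ for $q\in\Delta$, these are exactly the vertices of the lower envelope of $H$ in $\Delta$.

Over all cells and sign patterns this produces $O(N)$ triples, and they are the facets of the hull. One sort removes duplicates. Sorting the pairs (edge, incident facet) then gives the adjacencies.

For planar points, the lower facets of the hull of the lifted points form the Delaunay triangulation. Its circumcenters and adjacencies give the Voronoi diagram.
\end{proof}

\section{Application-3: Offline 3-D halfspace range reporting}\label{sec:off}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Split $Q$ into batches of at most $N$ queries with a common sign pattern. It suffices to answer a batch in $O(\sort(N))$ I/Os, plus its output size divided by $B$.

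Build the structure of Theorem~\ref{thm:rep}, and a $k$-level shallow cutting with $k=\max\{M_0,B\log_Bn\}$. Locate the whole batch among the bases by Lemma~\ref{lem:pl}, and sort the queries by cell.

A query $q$ above its cell has $|H(q)|>B\log_Bn$. By Lemma~\ref{lem:query}, it can be answered individually in $O(|H(q)|/B)$ I/Os.

For the queries inside a cell, load $M_0$ of them at a time and scan the conflict list, appending the answers to one output file. Apart from the output, this costs
\[
O\!\left(n+\frac N{M_0}\cdot\frac kB\right)=O\!\left(n+\frac N{M_0}\log_Bn\right)
\]
I/Os over all cells, which is $O(\sort(N))$ by~\eqref{eq:cheap}.
\end{proof}

\section{Conclusion and future work}\label{sec:future}

Static 3-D halfspace range reporting in the I/O-model now has the same asymptotic space, query and construction costs as one-dimensional range reporting with a B-tree. We close with three questions.
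\begin{itemize}
\item Can Theorems~\ref{thm:cut} and~\ref{thm:hull} be made cache-oblivious while staying deterministic? By~\cite{az11}, Theorem~\ref{thm:rep} cannot.
\item Can an optimal structure for $(1+\varepsilon)$-approximate halfspace counting~\cite{ahz10} be built in $O(\sort(N))$ I/Os?
\item Liu~\cite{l26} recently gave optimal internal-memory $k$-nearest-neighbor structures for more general distance functions. Does Theorem~\ref{thm:rep} extend to them? Our proofs use convexity, most importantly in Lemma~\ref{lem:div}.
\end{itemize}

\end{document}
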